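\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\title[Projective quantizations in every superdimension]{Projectively equivariant and projectively invariant quantizations for all weights and in every superdimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
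\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Qa}{Q_{\mathrm{Aff}}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\euler}{\mathcal{E}}

\begin{document}

\begin{abstract}
We classify the $\pgl(p+1|q)$-equivariant quantizations over $\R^{p|q}$ for all $p,q$ and all density weights, critical or not. We then decide, for every dimension, every pair of weights and every degree, whether a natural projectively invariant quantization exists on supermanifolds. If $p-q\neq1$, each flat quantization extends to curved supermanifolds by an explicit formula. This settles the case $p-q=-1$, where the Thomas connection is not defined and which was left open by Leuther and Radoux. If $p-q=1$, nothing exists in degree four or more, and we list the admissible weights in lower degrees. One of the resulting operators extends Grozman's operator from the line to dimension $q+1|q$.
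\end{abstract}

\maketitle

\noindent MSC(2020): 17B66, 58A50, 53B10

\noindent{\bf Keywords:} Projective superspace, differential operators, quantization, critical weights.

\section{Introduction}

Let $\D_{\lambda,\mu}$ be the space of differential operators from $\lambda$-densities to $\mu$-densities, and let $\Sy_\delta$, with $\delta=\mu-\lambda$, be its space of symbols. A \emph{quantization} lifts each symbol to an operator having that principal symbol. Over a vector space it is \emph{projectively equivariant} if it commutes with the projective vector fields. Over a manifold one lets it depend on a torsion-free connection, and asks that it be \emph{natural and projectively invariant} \cite{Lec2}.

In the purely even case both existence problems are solved. The equivariant quantization over $\R^p$ was found by Lecomte and Ovsienko \cite{LO} for $\delta=0$, and for other non-critical $\delta$ we refer to \cite{DO}. The critical values are treated in \cite{Lec1,DO}; see also \cite[Section 3]{Mic}. Bordemann \cite{Bor} built the quantization on curved manifolds. Mathonet and Radoux \cite{MR05} used the normal Cartan connection to prove that, in dimension at least two, it exists exactly when the flat one does. Radoux \cite{Rad} wrote it in terms of covariant derivatives and the Ricci tensor.

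In supergeometry the known results have exceptions. Put
\[
n=p-q,\qquad N=n+1,\qquad m=N\delta-n .
\]
Mathonet and Radoux \cite{MR} proved that the $\pgl(p+1|q)$-equivariant quantization over $\R^{p|q}$ exists and is unique if $n\neq-1$ and $m$ is not a positive integer. For $n=-1$ they exhibited a one-parameter family. The remaining values of $\delta$, called critical, appear there only in a remark recalling the even case. They include $\delta=0$ whenever $q>p+1$. Following the work of George \cite{Geo} in degree two, Leuther and Radoux \cite{LR} obtained a natural projectively invariant quantization on supermanifolds, assuming that $\delta$ is not critical and that $n\neq\pm1$. The second assumption is needed to define the Thomas connection. They left the existence problem open for $n=-1$. For $n=1$ they argued against existence in degree two, supposing that the operator has a prescribed form. To our knowledge these are the strongest results available.

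We remove all of these restrictions.
\begin{itemize}
\item We find all equivariant quantizations over $\R^{p|q}$ (Theorems \ref{flat} and \ref{global}). When $p\geqslant1$ and $m$ is a positive integer, a quantization exists if and only if
\[
N\lambda\in\Z\quad\text{and}\quad |N(\lambda+\mu-1)|\leqslant1,
\]
and the quantizations then form an affine space of dimension $\lceil m/2\rceil$. Otherwise $\Sy_\delta$ and $\D_{\lambda,\mu}$ are not isomorphic modules.
\item When $n\neq1$, each of these quantizations is the flat case of a natural projectively invariant one (Theorem \ref{curved}). In particular, for $n=-1$ such a quantization exists in all degrees and for all weights (Corollary \ref{minusone}).
\item When $n=1$, a natural projectively invariant quantization of the symbols of degree $k$ exists only for $k\leqslant 3$, and we determine the weights for which it does (Theorem \ref{one}). No form of the operator is assumed.
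\end{itemize}

The formula that we use on curved supermanifolds is the super version of the one in \cite{Rad}. What is new is the proof of its invariance. It uses neither a Cartan nor a Thomas connection, it never divides by $N$, and it treats the curvature term as an independent variable. This gives access to both exceptional superdimensions. The obstructions for $n=1$ come from a reduction of $\R^{q+1|q}$ to the line, modelled on the cancellation of even against odd dimensions in the Duflo--Serganova functor \cite{DS}. On the line we meet operators from Grozman's list \cite{Gro}.

\section{Notation and problem setting}

We work over $\R$, with $p+q\geqslant1$. Besides $n$, $N$ and $m$, we use the abbreviation $w=N\lambda$. All objects may depend smoothly on auxiliary even and odd parameters. An odd argument of a multilinear expression can be made even by multiplying it by an odd parameter. We therefore write tensor identities for even arguments only, and this fixes all signs.

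\subsection{Densities, symbols and operators}
The coordinates of $\R^{p|q}$ are $(y^i)=(x,\theta)$, and $\tilde\imath$ is the parity of $y^i$. The module $\F_\lambda$ is the space of smooth superfunctions with the action $L_Xf=X(f)+\lambda\dive(X)f$. Let $V=\R^{p|q}$, with basis $(e_i)$ identified with $(\partial_i)$, and let $S^kV$ be its $k$-th supersymmetric power. The symbols of degree $k$ are the tensor fields in $\Sy^k_\delta=\F_\delta\otimes S^kV$, and $\Sy_\delta=\bigoplus_k\Sy_\delta^k$. Thus $\Sy^k_\delta\neq0$ if and only if $p\geqslant1$ or $k\leqslant q$. We write $\D^k_{\lambda,\mu}$ for the operators of order at most $k$, and $\sigma_k\colon\D^k_{\lambda,\mu}\to\Sy^k_\delta$ for the principal symbol. Vector fields act on symbols by the Lie derivative $L_X$ and on operators by the supercommutator $\Lie_X$. All these spaces are also defined on any supermanifold \cite{LR}.

We shall use two maps from \cite{MR}:
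\[
\Qa(t\,e_{i_1}\cdots e_{i_k})=t\,\partial_{i_1}\cdots\partial_{i_k},
\qquad
\dive S=\sum_i(-1)^{\tilde\imath}\frac{\partial}{\partial e_i}\,\partial_iS .
\]
The first is a bijection $\Sy_\delta\to\D_{\lambda,\mu}$, and the second sends $\Sy^k_\delta$ to $\Sy^{k-1}_\delta$. Both commute with the affine vector fields.

\subsection{Projectively equivariant quantizations}
A \emph{quantization of degree $k$} is an even linear map $Q\colon\Sy^k_\delta\to\D^k_{\lambda,\mu}$ with $\sigma_k\circ Q=\Id$. We assume neither continuity nor locality of $Q$. A \emph{quantization} is a choice of such a map for every $k$. It is automatically a bijection $\Sy_\delta\to\D_{\lambda,\mu}$.

The superalgebra $\pgl(p+1|q)$ acts on $\R^{p|q}$ through the span of the affine vector fields and of the fields $\ell\,\euler$, where $\ell$ is a linear function and $\euler=\sum y^i\partial_i$. We call $Q$ \emph{equivariant} if $\Lie_X\circ Q=Q\circ L_X$ for all these fields.

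\subsection{Natural and projectively invariant quantizations}
For an even $1$-form $\alpha$ and an even field of endomorphisms $K$, let
\[
(\alpha\vee K)(Y,Z)=\alpha(Y)KZ+\alpha(Z)KY .
\]
Connections are torsion-free. The connections \emph{projectively equivalent} to $\nabla$ are the $\nabla+\alpha\vee\Id$.

\begin{definition}\label{natural}
A \emph{natural quantization of degree $k$} in dimension $p|q$ assigns a quantization $Q^\nabla$ of degree $k$ to each supermanifold of that dimension with a connection $\nabla$, compatibly with pull-back by local diffeomorphisms. The assignment is required for families as well: connections, symbols and diffeomorphisms may depend on parameters, $Q^\nabla$ is linear over the functions of the parameters, and it commutes with substitutions of parameters. It is \emph{projectively invariant} if $Q^{\nabla+\alpha\vee\Id}=Q^\nabla$ for all $\nabla$ and $\alpha$.
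\end{definition}

This is the definition of \cite{LR}, taken degree by degree and with the dependence on parameters made explicit. Odd parameters are what allows odd vector fields to act, and our non-existence statements use them. Any expression built from covariant derivatives, curvature and contractions is natural in this sense.

Let $Q$ be natural and let $\nabla^0$ be the standard flat connection of $\R^{p|q}$. For an even supersymmetric tensor field $T$ of type $(1,2)$, set
\[
\dot Q(T)=\frac{d}{dt}\Big|_{t=0}Q^{\nabla^0+tT}.
\]
Substituting for the parameters in $\nabla^0+t_1T_1+t_2T_2$ shows that $\dot Q$ is additive, and linear over the even functions of the parameters. Likewise, the derivative at $0$ of $Q^{\nabla^0+tT_t}$ is $\dot Q(T_0)$. Differentiating the naturality condition along the local flow of an even vector field $X$ therefore gives
\begin{equation}\label{defect}
\Lie_X\circ Q^{\nabla^0}-Q^{\nabla^0}\circ L_X=\dot Q(L_X\nabla^0).
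\end{equation}
For constant $Y,Z$, the vector $(L_X\nabla^0)(Y,Z)$ is the second derivative of $X$ in the directions $Y,Z$. It vanishes for affine $X$, and
\begin{equation}\label{quad}
L_{\ell\euler}\nabla^0=d\ell\vee\Id .
\end{equation}
If $Q$ is projectively invariant, then $\dot Q(\alpha\vee\Id)=0$. We obtain the following fact, which is also observed in \cite{LR}.

\begin{lemma}\label{restrict}
If $Q$ is natural and projectively invariant, then $Q^{\nabla^0}$ is equivariant.
\end{lemma}

\section{Construction of the quantization}

In the first three subsections, $M$ is a supermanifold of dimension $p|q$ with a connection $\nabla$.

\subsection{The operators $G$ and $\Div$}
Let $\Pol^j_\lambda$ be the space of supersymmetric covariant tensors of degree $j$ with values in $\lambda$-densities. We view them as polynomials in an even tangent vector $v=v^i\partial_i$. The symmetrized covariant derivative is
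\[
G\colon\Pol^j_\lambda\to\Pol^{j+1}_\lambda,\qquad (GA)(v)=(\nabla_vA)(v).
\]
It is even and obeys the Leibniz rule. For $\nabla^0$ it equals $v^i\partial_i$.

A symbol $T\in\Sy^j_\delta$ acts on $A\in\Pol^j_\lambda$ when each $e_i$ is replaced by $\partial/\partial v^i$. The result is a $(\lambda+\delta)$-density, denoted by $(T|A)$. This pairing is natural and non-degenerate. For $\nabla^0$ we have $[\partial/\partial v^i,G]=\partial_i$, whence
\begin{equation}\label{aff}
(T|G^jf)=j!\,\Qa(T)f .
\end{equation}
For an even $b\in\Pol^h_0$, define the contraction $i(b)\colon\Sy^j_\delta\to\Sy_\delta^{j-h}$ by $(i(b)T|A)=(T|bA)$. Any two such contractions commute.

Define $\Div\colon\Sy^j_\delta\to\Sy^{j-1}_\delta$ as minus the formal adjoint of $G$ for the Berezin integral:
\[
\int(\Div T|A)=-\int(T|GA)
\]
for all $A\in\Pol^{j-1}_{1-\delta}$ with compact support in a chart. A change of chart alters both integrals by the same locally constant sign at most, so $\Div$ is natural. For $\nabla^0$, integration by parts gives $\Div=\dive$. Transposing the rule $G(bA)=(Gb)A+b\,GA$, we get
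\begin{equation}\label{leibniz}
\Div\,i(b)T=i(Gb)T+i(b)\Div T .
\end{equation}

\subsection{Projective changes of connection}
Let $R$ be the curvature of $\nabla$, and define $\Ric\in\Pol^2_0$ by
\[
\Ric(v)=\str\big(X\mapsto R(X,v)v\big).
\]
Only the supersymmetric part of the Ricci tensor enters here. A $1$-form $\alpha$ is regarded as an element of $\Pol^1_0$.

\begin{proposition}\label{change}
If $\nabla'=\nabla+\alpha\vee\Id$, then
\begin{align}
G'&=G-(2j+N\lambda)\,\alpha&&\text{on }\Pol^j_\lambda,\label{Gch}\\
\Div'&=\Div+(2j-1-m)\,i(\alpha)&&\text{on }\Sy^j_\delta,\label{Dch}\\
\Ric'&=\Ric-(n-1)(G\alpha-\alpha^2).\label{Rch}
\end{align}
\end{proposition}

\begin{proof}
On vector fields, $\nabla'_v-\nabla_v$ is the endomorphism $K_v\colon Z\mapsto\alpha(v)Z+\alpha(Z)v$. We have $K_vv=2\alpha(v)v$ and $\str K_v=N\alpha(v)$. Each of the $j$ covariant arguments thus contributes $-2\alpha$ to $G'-G$, and the density contributes $-\lambda N\alpha$. This is \eqref{Gch}. Formula \eqref{Dch} is the transpose of \eqref{Gch} on $\Pol^{j-1}_{1-\delta}$, since $2(j-1)+N(1-\delta)=2j-1-m$.

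Put $\psi(X,Y)=(\nabla_X\alpha)(Y)-\alpha(X)\alpha(Y)$. Expanding
\[
R'(X,Y)-R(X,Y)=(\nabla_XK)_Y-(\nabla_YK)_X+[K_X,K_Y]
\]
gives
\[
R'(X,v)v-R(X,v)v=\big(2\psi(X,v)-\psi(v,X)\big)v-\psi(v,v)X .
\]
The supertrace in $X$ of the right side is $(1-n)\psi(v,v)$, and $\psi(v,v)=G\alpha-\alpha^2$.
\end{proof}

\subsection{The maps $Q_C$}
Fix a degree $k$ and put $u=m+1-2k$. Let $r\in\Pol^2_0$ be an \emph{arbitrary} even element. For $f\in\F_\lambda$ and $S\in\Sy^k_\delta$, define $A_l\in\Pol^l_\lambda$ and $B_l\in\Sy^{k-l}_\delta$ by $A_0=f$, $B_0=S$ and
\begin{equation}\label{AB}
\begin{aligned}
A_{l+1}&=GA_l-l(l-1+w)\,rA_{l-1},\\
B_{l+1}&=\Div B_l-l(l-1+u)\,i(r)B_{l-1}.
\end{aligned}
\end{equation}
Terms with a negative index are zero. When $M$ is even and $r$ is the normalized Ricci tensor, these are the recursions of \cite{Rad}. For real numbers $C=(C_0,\dots,C_k)$ with $C_0=1$, we set
\begin{equation}\label{QC}
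Q_C^{\nabla,r}(S)f=\sum_{l=0}^k\frac{C_l}{(k-l)!}\,(B_l|A_{k-l}).
\end{equation}
This expression is natural in the pair $(\nabla,r)$. In any chart, $A_j$ equals $(v^i\partial_i)^jf$ up to terms of lower order in $f$. By \eqref{aff}, $Q_C^{\nabla,r}$ is therefore a quantization of degree $k$, and
\begin{equation}\label{QCflat}
Q_C^{\nabla^0,0}=\sum_{l=0}^kC_l\,\Qa\circ\dive^l .
\end{equation}

\begin{proposition}\label{variation}
Let $(\nabla,r)$ vary in a family whose derivative at some point is $\dot\nabla=\alpha\vee\Id$, $\dot r=-G\alpha$. At that point, the derivative of $Q_C^{\nabla,r}(S)f$ is
\[
\sum_{l=1}^k\frac{d_l}{(k-l)!}\,\big(i(\alpha)B_{l-1}\big|A_{k-l}\big),
\]
where $d_l=l(2k-l-m)C_l-(w+k-l)C_{l-1}$.
\end{proposition}

\begin{proof}
Write $c_l=l(l-1+w)$. We claim that $\dot A_l=-c_l\,\alpha A_{l-1}$. This is clear for $l=0$. Assume it up to $l$. By \eqref{Gch},
\begin{align*}
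\dot A_{l+1}&=-(2l+w)\alpha A_l-c_l\,G(\alpha A_{l-1})+c_l(G\alpha)A_{l-1}+c_lc_{l-1}\,r\alpha A_{l-2}\\
&=-(2l+w)\alpha A_l-c_l\,\alpha\,(GA_{l-1}-c_{l-1}rA_{l-2})\\
&=-(2l+w+c_l)\,\alpha A_l .
\end{align*}
Since $2l+w+c_l=c_{l+1}$, the claim follows.

By \eqref{Dch}, the derivative of $\Div$ on $\Sy^{k-l}_\delta$ is $-(2l+u)i(\alpha)$. With \eqref{leibniz} in place of the Leibniz rule, the same induction gives
\[
\dot B_l=-l(l-1+u)\,i(\alpha)B_{l-1}=l(2k-l-m)\,i(\alpha)B_{l-1}.
\]
Differentiate \eqref{QC}, and shift $l$ by one in the terms that contain $\dot A_{k-l}$.
\end{proof}

We are led to the system
\begin{equation}\label{rec}
C_0=1,\qquad l(2k-l-m)\,C_l=(w+k-l)\,C_{l-1}\quad(1\leqslant l\leqslant k).
\end{equation}

\begin{corollary}\label{gauge}
If $C$ satisfies \eqref{rec}, then $Q_C^{\nabla,r}$ does not change when $(\nabla,r)$ is replaced by $(\nabla+\alpha\vee\Id,\ r-G\alpha+\alpha^2)$.
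\end{corollary}

\begin{proof}
Put $\nabla_t=\nabla+t\alpha\vee\Id$ and $r_t=r-tG\alpha+t^2\alpha^2$. By \eqref{Gch}, the operator $G_t$ of $\nabla_t$ satisfies $G_t\alpha=G\alpha-2t\alpha^2=-\dot r_t$. Proposition \ref{variation} applies at every $t$, with all $d_l=0$.
\end{proof}

\subsection{Maps commuting with the affine vector fields}
We return to $\R^{p|q}$ and show that \eqref{QCflat} accounts for all candidates.

\begin{lemma}\label{nonzero}
Suppose that $\Sy^k_\delta\neq0$ and $0\leqslant j\leqslant k$. Some $S\in\Sy^k_\delta$, with coefficients homogeneous of degree $j$, has $\dive^jS$ constant and nonzero. If $j<k$, then also $i(\alpha)\dive^jS\neq0$ for some constant even $1$-form $\alpha$, possibly involving an odd parameter.
\end{lemma}

\begin{proof}
Choose a nonzero monomial $e_{i_1}\cdots e_{i_k}$ and take $S=y^{i_1}\cdots y^{i_j}e_{i_1}\cdots e_{i_k}$. The summands of $\dive$ commute with each other. In the multinomial expansion of $\dive^jS$ a single term survives, and it is a nonzero multiple of $e_{i_{j+1}}\cdots e_{i_k}$. Take for $\alpha$ an even multiple of $dy^{i_k}$.
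\end{proof}

The next proof adapts the locality argument of \cite{LO}. It also uses the Schur--Weyl duality of Sergeev and Berele--Regev \cite{Ser,BR}: every $\gl(p|q)$-endomorphism of $V^{\otimes k}$ is a linear combination of the signed permutations of the factors.

\begin{proposition}\label{affine}
Let $\Phi\colon\Sy^k_\delta\to\Sy^l_\delta$ be an even linear map commuting with the affine vector fields. Then $\Phi=0$ if $l>k$, and $\Phi$ is a multiple of $\dive^{k-l}$ if $l\leqslant k$.
\end{proposition}

\begin{proof}
Assume $\Sy^k_\delta\ne0$ and put $j=k-l$. For $z\in\R^p$, let $\ev_z$ be the evaluation at $x=z$, $\theta=0$. Let $\euler_z$ be the Euler field centred at that point, acting on the coefficients of symbols. The Lie derivative along this affine field is $\euler_z+n\delta-k$ on $\Sy^k_\delta$. Since $\ev_z\circ\euler_z=0$, we find
\begin{equation}\label{ev}
\ev_z\circ\Phi\circ(\euler_z-j)=0 .
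\end{equation}
Suppose that all derivatives of $S$ of order at most $j$ vanish at $z$; for $j<0$ this is no condition. Let $S_t$ be obtained by composing the coefficients of $S$ with the homothety of centre $z$ and ratio $t$. By Taylor's formula, $t^{-j-1}S_t$ is smooth up to $t=0$. As $\frac{d}{dt}(t^{-j}S_t)=(\euler_z-j)\,t^{-j-1}S_t$, we have
\[
S=(\euler_z-j)\int_0^1t^{-j-1}S_t\,dt .
\]
So $\ev_z\Phi S=0$ by \eqref{ev}. Hence, for any $S$, the value $\ev_z\Phi S$ depends only on the Taylor polynomial of order $j$ of $S$ at $z$.

Because $\Phi$ commutes with the $\partial_{\theta^i}$, it vanishes as soon as all the $\ev_z\circ\Phi$ do. This settles the case $j<0$. For $j\geqslant0$ it shows that $\Phi$ is determined by its restriction to polynomial symbols.

Since $\Phi$ commutes with all $\partial_i$, it preserves polynomial symbols, and on them it is determined by $\ev_0\circ\Phi$. By \eqref{ev}, this map kills the symbols whose coefficients are homogeneous of degree other than $j$. In degree $j$ it is an element of
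\[
\Hom_{\gl(p|q)}(S^jV^*\otimes S^kV,S^lV)\cong\Hom_{\gl(p|q)}(S^kV,S^jV\otimes S^lV).
\]
The last space embeds in $\Hom_{\gl(p|q)}(S^kV,V^{\otimes k})$. Now $S^kV$ is a direct summand of $V^{\otimes k}$ on which the signed permutations act trivially. By the duality recalled above, this space has dimension one. The possible maps $\Phi$ thus form a space of dimension at most one, which contains $\dive^j\neq0$ by Lemma \ref{nonzero}.
\end{proof}

\section{The classification}

\subsection{Critical values}
\begin{definition}
A degree $k$ is \emph{critical} if $\Sy^k_\delta\neq0$ and $m\in\{k,k+1,\dots,2k-1\}$. We denote by $\kappa$ the number of critical degrees.
\end{definition}

Thus $\kappa=0$ unless $m$ is a positive integer. In that case the critical degrees are the $k$ with $\lfloor m/2\rfloor<k\leqslant m$, subject to $k\leqslant q$ when $p=0$. Hence
\[
\kappa=\lceil m/2\rceil\ \text{ if }p\geqslant1,\qquad
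\kappa=\max\{0,\min(m,q)-\lfloor m/2\rfloor\}\ \text{ if }p=0 .
\]

\subsection{Quantizations over $\R^{p|q}$}
\begin{theorem}\label{flat}
Let $p,q,\lambda,\mu$ be arbitrary and let $\Sy^k_\delta\neq0$. The map
\[
C\mapsto\sum_{l=0}^kC_l\,\Qa\circ\dive^l
\]
is a bijection from the solutions of \eqref{rec} to the equivariant quantizations of degree $k$. Consequently:
\begin{enumerate}
\item if $k$ is not critical, there is exactly one such quantization;
\item if $k$ is critical and $-N\lambda\in\{m-k,m-k+1,\dots,k-1\}$, they form an affine line, with parameter $C_{2k-m}$;
\item in every other case there is none.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q$ be equivariant, and apply Proposition \ref{affine} to the components of $\Qa^{-1}\circ Q$. We get $Q=Q_C^{\nabla^0,0}$ for some $C$ with $C_0=1$, and $C$ is unique by Lemma \ref{nonzero}.

Every map $Q_C^{\nabla^0,0}$ commutes with the affine fields. Let $X=\ell\euler$ be even, and put $\alpha=d\ell$, so that $G\alpha=0$. By \eqref{quad}, the flow of $X$ moves the pair $(\nabla^0,0)$ in the direction $(\alpha\vee\Id,-G\alpha)$. The naturality of \eqref{QC} in $(\nabla,r)$, Proposition \ref{variation} and \eqref{aff} give
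\[
\Lie_X\circ Q_C^{\nabla^0,0}-Q_C^{\nabla^0,0}\circ L_X=\sum_{l=1}^kd_l\,\Qa\circ i(\alpha)\circ\dive^{l-1}.
\]
The symbols $i(\alpha)\dive^{l-1}S$ have distinct degrees. By Lemma \ref{nonzero}, the sum vanishes for all $\alpha$ exactly when every $d_l$ is zero. This is \eqref{rec}.

If $k$ is not critical, no factor $2k-l-m$ vanishes, and \eqref{rec} has a single solution. If $k$ is critical, only the factor with $l=l_0=2k-m$ vanishes. The earlier equations determine $C_1,\dots,C_{l_0-1}$, and equation $l_0$ is then equivalent to
\[
\prod_{j=1}^{l_0}(w+k-j)=0 .
\]
This is the condition in (2). When it holds, $C_{l_0}$ is free and determines the remaining coefficients.
\end{proof}

\begin{theorem}\label{global}
If $\kappa=0$, there is a unique equivariant quantization over $\R^{p|q}$. If $\kappa>0$, the following are equivalent:
\begin{enumerate}
\item an equivariant quantization exists;
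\item the $\pgl(p+1|q)$-modules $\Sy_\delta$ and $\D_{\lambda,\mu}$ are isomorphic;
\item $N\lambda\in\Z$ and $|N(\lambda+\mu-1)|\leqslant1$.
\end{enumerate}
When they hold, the equivariant quantizations form an affine space of dimension $\kappa$.
\end{theorem}

\begin{proof}
The first and last assertions follow from Theorem \ref{flat}. Let $\kappa>0$. The sets $\{m-k,\dots,k-1\}$ increase with $k$, so (1) depends only on the least critical degree, $\lfloor m/2\rfloor+1$. There the condition says that $-w$ is an integer between $\lceil m/2\rceil-1$ and $\lfloor m/2\rfloor$. Equivalently, $w\in\Z$ and $|2w+m-1|\leqslant1$. Since $2w+m-1=N(\lambda+\mu-1)$, this is (3).

Clearly (1) implies (2). Conversely, by Proposition \ref{affine}, an isomorphism restricts on $\Sy_\delta^k\ne0$ to a map $\sum_{l=0}^kc_l\,\Qa\circ\dive^l$. We have $c_0\neq0$, since otherwise the constant symbols would be killed. Dividing by $c_0$ in each degree yields an equivariant quantization.
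\end{proof}

\begin{remark}
For $q=0$, Theorem \ref{flat} is the known result recalled in \cite[Theorem 3.1]{Mic}. When $n\ne-1$ and $m$ is not a positive integer, we recover the main theorem of \cite{MR}. For $n=-1$ we have $m=1$, $w=0$ and $\kappa=1$, so the family found in \cite{MR} contains all equivariant quantizations.

For $\delta=0$ we have $m=q-p$. The operators on functions therefore admit an equivariant quantization if and only if $q\leqslant p+2$. The operators on half-densities admit one if and only if $q\leqslant p$ or $q-p$ is odd.
\end{remark}

\subsection{Quantizations over supermanifolds}
\begin{theorem}\label{curved}
Let $p-q\neq1$, and let $\lambda,\mu,k$ be arbitrary. For every solution $C$ of \eqref{rec}, the formula
\[
Q^\nabla=Q_C^{\nabla,r},\qquad r=\frac{\Ric}{n-1},
\]
defines a natural projectively invariant quantization of degree $k$ in dimension $p|q$. Every equivariant quantization of degree $k$ over $\R^{p|q}$ is the value at $\nabla^0$ of one of these.

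In particular, the criteria of Theorems \ref{flat} and \ref{global} are also necessary and sufficient for the existence of a natural projectively invariant quantization.
\end{theorem}

\begin{proof}
The map is a natural quantization by construction. By \eqref{Rch}, a projective change of connection replaces $r$ by $r-G\alpha+\alpha^2$. Projective invariance is then Corollary \ref{gauge}. For $\nabla^0$ we have $r=0$, so the second assertion follows from \eqref{QCflat} and Theorem \ref{flat}. The necessity of the criteria is Lemma \ref{restrict}.
\end{proof}

We make no uniqueness claim on curved supermanifolds, since uniqueness already fails in the even case \cite{Rad2}.

\begin{corollary}\label{minusone}
In dimension $p|p+1$, a natural projectively invariant quantization exists for all $\lambda$ and $\mu$. It is given in degree $k$ by \eqref{AB} and \eqref{QC}, with $r=-\frac12\Ric$, $w=0$, $u=2-2k$ and
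\[
C_l=\prod_{j=1}^l\frac{k-j}{j(2k-j-1)}\qquad(k\geqslant2).
\]
In degree one, $C_1$ is arbitrary.
\end{corollary}

\begin{proof}
Here $N=0$ and $m=1$. Solve \eqref{rec} and apply Theorem \ref{curved}.
\end{proof}

\begin{remark}
In Corollary \ref{minusone} the Ricci terms cancel in degrees $k\leqslant3$, but not in degree four, where the formula is
\begin{multline*}
Q^\nabla(S)f=\tfrac1{24}(S|G^4f)+\tfrac1{12}(\Div S|G^3f)+\tfrac1{20}(\Div^2S|G^2f)\\
+\tfrac1{120}(\Div^3S|Gf)+\tfrac1{60}\big(S\big|G(\Ric\,Gf)\big)+\tfrac1{60}(\Div S|\Ric\,Gf).
\end{multline*}
\end{remark}

\section{The superdimension $p-q=1$}

\subsection{The setting}
From now on $p=q+1$. We put $a=\delta-k$, so that $N=2$, $w=2\lambda$ and $u=2a$. By \eqref{Rch}, the tensor $\Ric$ is now projectively invariant and cannot supply $r$. We first show that the existence of any natural projectively invariant quantization imposes more conditions than \eqref{rec}.

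\subsection{Reduction to the line}
Write $\R^{q+1|q}=\R\times\R^{q|q}$. Let $x=y^1$ be the coordinate of the first factor, and call $\R\times\{0\}$ \emph{the line}.

\begin{proposition}\label{reduction}
Let $Q$ be a natural projectively invariant quantization of degree $k$ in dimension $q+1|q$. Then $Q^{\nabla^0}=Q_C^{\nabla^0,0}$, where the numbers $g_l=l!\,C_l$ satisfy $g_0=1$ and
\begin{equation}\label{line}
\big(l-j+(j+1)a\big)g_l+\big(k-l+(j+1)\lambda\big)g_{l-j}=0\qquad(1\leqslant j\leqslant l\leqslant k).
\end{equation}
\end{proposition}

\begin{proof}
The form of $Q^{\nabla^0}$ comes from Lemma \ref{restrict} and Theorem \ref{flat}. Take $S=s(x)e_1^k$ and $f=f(x)$. Then $Q^{\nabla^0}(S)f$ is the function of $x$ given by
\[
b(s,f)=\sum_{l=0}^k\binom kl g_l\,s^{(l)}f^{(k-l)} .
\]
A field $X=\xi(x)\partial_x$ acts on $s$ as on a density of weight $a$ over $\R$. We claim that $b$ is invariant under all such fields.

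Let $\Pi$ be the projection of $V$ onto $\R^{q|q}$, and let $\beta=\frac12\xi''dx$. Then
\[
L_X\nabla^0=\xi''\,dx\otimes dx\otimes\partial_x=\beta\vee\Id-\beta\vee\Pi ,
\]
and $\dot Q(\beta\vee\Id)=0$. In view of \eqref{defect}, it suffices to show that $\dot Q(\beta\vee\Pi)(S)f$ vanishes on the line.

Consider the odd endomorphisms
\[
J=\begin{pmatrix}0&I_q\\0&0\end{pmatrix},\qquad H=\begin{pmatrix}0&0\\I_q&0\end{pmatrix}
\]
of $\R^{q|q}$, extended by zero on $e_1$. They satisfy $JH+HJ=\Pi$. Let $\eta_1,\eta_2$ be odd parameters, and put
\[
\varphi=\Id+\eta_1J,\qquad T=\beta\vee(\eta_2H).
\]
The linear diffeomorphism $\varphi$ has Berezinian $1$ and preserves $x$ and $e_1$. It therefore fixes $\nabla^0$, $S$, $f$ and $\beta$. It also fixes the line pointwise. Moreover
\[
\varphi^*T=\beta\vee\big(\eta_2H-[\eta_1J,\eta_2H]\big)=T+\eta_1\eta_2\,\beta\vee\Pi .
\]
By naturality and the linearity of $\dot Q$,
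\[
\varphi^*\big(\dot Q(T)(S)f\big)=\dot Q(T)(S)f+\eta_1\eta_2\,\dot Q(\beta\vee\Pi)(S)f .
\]
Restricted to the line, the left side equals the first term on the right. So the last term vanishes there, and the claim is proved.

Now take $X=x^{j+1}\partial_x$ with $j\geqslant1$. Invariance gives $b(L_Xs,f)+b(s,L_Xf)=0$ at $x=0$. We have
\[
(L_Xs)^{(l)}(0)=\frac{l!}{(l-j)!}\big(l-j+(j+1)a\big)s^{(l-j)}(0)\qquad(l\geqslant j),
\]
while this derivative is zero for $l<j$. The same holds for $f$, with $\lambda$ in place of $a$. The coefficient of $s^{(l-j)}(0)f^{(k-l)}(0)$ is thus $k!/((l-j)!(k-l)!)$ times the left side of \eqref{line}.
\end{proof}

\subsection{Construction of the quantization}
\begin{theorem}\label{one}
Let $q\geqslant0$. In dimension $q+1|q$, a natural projectively invariant quantization of degree $k$ exists if and only if one of the following holds:
\begin{enumerate}
\item $k=0$;
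\item $k=1$, and $\delta\neq1$ or $\lambda=0$;
\item $k=2$, $\delta\neq2$, and $\lambda=0$ or $\mu=1$;
\item $k=3$, and $(\lambda,\mu)$ is $(0,1)$ or $(-\frac23,\frac53)$.
\end{enumerate}
In these cases one can take $Q^\nabla=Q_C^{\nabla,0}$. Here $C$ is any solution of \eqref{rec} if $k\leqslant1$, and
\begin{equation}\label{Cone}
C_l=-\frac{k-l+(l+1)\lambda}{(l+1)!\,(\delta-k)}\qquad(1\leqslant l\leqslant k)
\end{equation}
if $k=2,3$. For no pair of weights is there a natural projectively invariant quantization on all of $\Sy_\delta$.
\end{theorem}

\begin{proof}
For $k\leqslant1$, the map $Q_C^{\nabla,r}$ does not involve $r$. By Corollary \ref{gauge}, Lemma \ref{restrict} and Theorem \ref{flat}, existence is equivalent to the solvability of \eqref{rec}. For $k=1$ this system reads $(1-\delta)C_1=\lambda$. This gives (1) and (2), and we now assume $k\geqslant2$.

\emph{Necessity.} The equations \eqref{line} with $j=l$ read
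\[
(l+1)a\,g_l=-\big(k-l+(l+1)\lambda\big).
\]
If $a=0$, then $l=k$ gives $\lambda=0$, and $l=1$ gives $k=1$, which is excluded. So $a\neq0$ and \eqref{Cone} holds.

The equations \eqref{line} with $j=1$ are exactly \eqref{rec}. Given \eqref{Cone}, the one with $l=1$ is satisfied. Those with $2\leqslant l\leqslant k$ are equivalent to $F(l)=0$, where
\[
F(l)=l(l-1+2a)\big(k-l+(l+1)\lambda\big)+(l+1)(k-l+2\lambda)(k-l+1+l\lambda).
\]
The terms in $l^3$ cancel, so $F$ is a polynomial in $l$ of degree at most two.

If $k\geqslant4$, then $F$ has the roots $2,3,4$ and is identically zero. However,
\begin{gather*}
F(0)=(k+1)(k+2\lambda),\qquad F(-1)=2(k+1)(1-a),\\
F(1)=2(k-1+2\lambda)(a+k+\lambda).
\end{gather*}
The first two values force $\lambda=-k/2$ and $a=1$. Then $F(1)=-(k+2)\neq0$, a contradiction.

If $k=2$, then $F(2)=12\lambda(\mu-1)$, and we obtain (3). If $k=3$, then
\[
F(3)=8\lambda(3\mu-5),\qquad F(2)=2(1+2a)(1+3\lambda)+6(1+\lambda)(1+2\lambda).
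\]
For $\lambda=0$ we get $F(2)=4(a+2)$, so $a=-2$ and $\mu=1$. For $\mu=\frac53$ we get $F(2)=\frac43(2+3\lambda)$, so $\lambda=-\frac23$. This is (4).

\emph{Sufficiency.} In cases (3) and (4) we have $a\neq0$ and $F(2)=\dots=F(k)=0$. The numbers \eqref{Cone} therefore satisfy \eqref{rec}. By Corollary \ref{gauge}, it remains to check that $Q_C^{\nabla,r}$ is independent of $r$. From \eqref{AB} and \eqref{leibniz},
\begin{align*}
A_2&=G^2f-w\,rf,\\
A_3&=G^3f-w(Gr)f-(3w+2)\,rGf,\\
B_2&=\Div^2S-u\,i(r)S,\\
B_3&=\Div^3S-u\,i(Gr)S-(3u+2)\,i(r)\Div S .
\end{align*}
For $k=2$, the part of $Q_C^{\nabla,r}(S)f$ that contains $r$ is $-(\lambda+2aC_2)(S|rf)$. It vanishes because $C_2=-\lambda/(2a)$. For $k=3$, this part is
\begin{multline*}
-\big(\tfrac\lambda3+2aC_3\big)\big(S\big|(Gr)f\big)-\big(\lambda+\tfrac13+2aC_2\big)(S|rGf)\\
-\big(\lambda C_1+(6a+2)C_3\big)(\Div S|rf),
\end{multline*}
where
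\[
C_1=-\frac{1+\lambda}{a},\qquad C_2=-\frac{1+3\lambda}{6a},\qquad C_3=-\frac{\lambda}{6a}.
\]
The first two coefficients are zero. The third is $\lambda(3\mu-5)/(3a)$, which is zero in both cases of (4).

The last assertion holds because $\Sy^4_\delta\neq0$.
\end{proof}

\begin{remark}
For $q=0$ all connections are projectively equivalent, and the list of Theorem \ref{one} can be read off from Grozman's classification of invariant bilinear operators on the line \cite{Gro}. The theorem shows that the same list is valid for every $q$. For $(\lambda,\mu)=(-\frac23,\frac53)$ it yields the projectively invariant operator
\[
\tfrac16(S|G^3f)+\tfrac14(\Div S|G^2f)-\tfrac14(\Div^2S|Gf)-\tfrac16(\Div^3S)f
\]
on any supermanifold of dimension $q+1|q$. On the line this is
\[
sf'''+\tfrac32s'f''-\tfrac32s''f'-s'''f,
\]
a multiple of Grozman's indecomposable operator of order three.
\end{remark}

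\begin{thebibliography}{99}

\bibitem{BR} A.~Berele and A.~Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, \emph{Adv. Math.} 64 (1987), 118--175.

\bibitem{Bor} M.~Bordemann, Sur l'existence d'une prescription d'ordre naturelle projectivement invariante, arXiv:math/0208171.

\bibitem{DS} M.~Duflo and V.~Serganova, On associated variety for Lie superalgebras, arXiv:math/0509198.

\bibitem{DO} C.~Duval and V.~Ovsienko, Projectively equivariant quantization and symbol calculus: noncommutative hypergeometric functions, \emph{Lett. Math. Phys.} 57 (2001), 61--67.

\bibitem{Geo} J.~George, Projective connections and Schwarzian derivatives for supermanifolds, and Batalin--Vilkovisky operators, arXiv:0909.5419.

\bibitem{Gro} P.~Grozman, Invariant bilinear differential operators, \emph{Commun. Math.} 30 (2022), no.~3; arXiv:math/0509562.

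\bibitem{Lec1} P.~Lecomte, On the cohomology of $\mathfrak{sl}(m+1,\R)$ acting on differential operators and $\mathfrak{sl}(m+1,\R)$-equivariant symbol, \emph{Indag. Math.} 11 (2000), 95--114.

\bibitem{Lec2} P.~Lecomte, Towards projectively equivariant quantization, \emph{Progr. Theoret. Phys. Suppl.} 144 (2001), 125--132.

\bibitem{LO} P.~Lecomte and V.~Ovsienko, Projectively equivariant symbol calculus, \emph{Lett. Math. Phys.} 49 (1999), 173--196.

\bibitem{LR} T.~Leuther and F.~Radoux, Natural and projectively invariant quantizations on supermanifolds, \emph{SIGMA} 7 (2011), 034; arXiv:1010.0516.

\bibitem{MR05} P.~Mathonet and F.~Radoux, Natural and projectively equivariant quantizations by means of Cartan connections, \emph{Lett. Math. Phys.} 72 (2005), 183--196.

\bibitem{MR} P.~Mathonet and F.~Radoux, Projectively equivariant quantizations over the superspace $\R^{p|q}$, \emph{Lett. Math. Phys.} 98 (2011), 311--331; arXiv:1003.3320.

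\bibitem{Mic} J.-P.~Michel, Conformally equivariant quantization -- a complete classification, \emph{SIGMA} 8 (2012), 022; arXiv:1102.4065.

\bibitem{Rad} F.~Radoux, Explicit formula for the natural and projectively equivariant quantization, \emph{Lett. Math. Phys.} 78 (2006), 173--188.

\bibitem{Rad2} F.~Radoux, Non-uniqueness of the natural and projectively equivariant quantization, arXiv:math/0606549.

\bibitem{Ser} A.~Sergeev, The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$, \emph{Math. USSR Sb.} 51 (1985), 419--427.

\end{thebibliography}

\end{document}
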